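\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\be}{{\mathfrak b}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\ma}{{\mathfrak m}}
\newcommand{\gS}{{\mathcal S}}
\newcommand{\gA}{{\mathcal A}}
\newcommand{\gC}{{\mathcal C}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\Zbu}{\cz_{\langle\be,\ut_-\rangle}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\ap}{\alpha}
\newcommand{\dd}{\mathrm d}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
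\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\setlength{\parskip}{3pt plus 2pt}

\title[Simple reflections and a maximal Poisson-commutative subalgebra]
{Simple reflections and the Poisson-commutative subalgebra of $\gS(\g)$
associated with $\g=\be\oplus\ut_-$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a semisimple Lie algebra. Panyushev and Yakimova attached to the
splitting $\g=\be\oplus\ut_-$ a subalgebra $\Zbu\subset\gS(\g)$ and proved that
it is polynomial, complete on all regular coadjoint orbits, and maximal
Poisson-commutative. We give a short, case-free proof of these three assertions
that needs only classical invariant theory. On the affine space $e+\be_-$, with
$e$ principal nilpotent, the generators of $\Zbu$ become coordinates once the
non-simple positive roots are inverted. A birational symmetry attached to each
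simple reflection then removes these denominators.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero. Let
$\g=\ut\oplus\te\oplus\ut_-$ be a triangular decomposition of a semisimple Lie
algebra with adjoint group $G$. Put
\[
 \be=\te\oplus\ut,\quad \be_-=\te\oplus\ut_-,\quad l=\dim\te,\quad N=\dim\ut,
 \quad \bb(\g)=l+N .
\]
The symmetric algebra $\gS(\g)=\bbk[\g^*]$ carries the Lie--Poisson bracket
$\{\,,\}$. A subalgebra $\gC$ with $\{\gC,\gC\}=0$ is called
{\it Poisson-commutative}. Such a subalgebra is {\it complete\/} on a coadjoint
orbit $\co$ if $\trdeg(\gC|_\co)=\frac12\dim\co$.

In \cite{PY}, Panyushev and Yakimova construct Poisson-commutative subalgebras
from decompositions of $\g$ into a sum of two subalgebras. Their principal case,
which is the subject of this note, is $\g=\be\oplus\ut_-$. For $t\in\bbk$, one
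defines a Poisson bracket on $\gS(\g)$ by
\begin{equation}\label{eq:pencil}
 \{\xi,\xi'\}_t=[\xi,\xi'],\qquad
 \{\xi,\eta\}_t=[\xi,\eta]_{\ut_-}+t[\xi,\eta]_{\be},\qquad
 \{\eta,\eta'\}_t=t[\eta,\eta'],
\end{equation}
where $\xi,\xi'\in\be$, $\eta,\eta'\in\ut_-$, and the subscripts $\be$, $\ut_-$
denote components. Writing $\{\,,\}_t=\{\,,\}_0+t\{\,,\}_\infty$, one obtains a
family indexed by $\bbk\cup\{\infty\}$, with $\{\,,\}_1=\{\,,\}$. Let $\cz_t$ be
the centre of $\{\,,\}_t$. By definition, $\Zbu$ is generated by those $\cz_t$
for which the {\it index\/} (the generic corank) of $\{\,,\}_t$ is minimal.

Fix free homogeneous generators $H_1,\dots,H_l$ of $\gS(\g)^\g$, of degrees
$d_1,\dots,d_l\ge2$. Let $H_{j,k}$ be the component of $H_j$ in
$\gS^{d_j-k}(\be)\otimes\gS^k(\ut_-)$.

\begin{main}[{\cite[Theorems 4.3, 4.4, 5.5]{PY}}]
The algebra $\Zbu$ is
\begin{itemize}
\item[\sf (i)] freely generated by a basis of\/ $\te$ and the $H_{j,k}$ with
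$1\le j\le l$ and $1\le k\le d_j-1$, so that $\trdeg\Zbu=\bb(\g)$;
\item[\sf (ii)] complete on every regular coadjoint orbit;
\item[\sf (iii)] a maximal Poisson-commutative subalgebra of\/ $\gS(\g)$.
\end{itemize}
\end{main}

In \cite{PY}, part {\sf (i)} rests on the theory of pencils of skew-symmetric
forms and an earlier description of $\cz_0$, and part {\sf (ii)} on a
degeneration to the regular nilpotent orbit. Most of the work goes into
{\sf (iii)}. There $\Zbu$ is enlarged by $l+1$ root vectors, and the
differentials of the resulting generators are shown to be independent in
codimension one. This involves the singular divisors of $\{\,,\}_0$ and
$\{\,,\}_\infty$, the Jordan--Kronecker normal form, centralisers of subregular
nilpotent elements, and a separate computation in type ${\sf B}_l$. The theorem
is recalled in the sequel \cite{PY26}, and we know of no other proof.

The proof below uses none of these tools and no result of \cite{PY}. It has two
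steps.

1) \ On the affine space $e+\be_-$, where $e$ is the sum of the simple root
vectors, the $H_{j,k}$ form a block-triangular system. It is invertible away
from the zeros of the {\bf non-simple} positive roots
(Proposition~\ref{prop:slice}). This gives algebraic independence and
completeness. It also gives maximality up to denominators that are products of
roots.

2) \ A conjugation depending rationally on the point preserves all $H_{j,k}$ and
changes the $\te$-component by a simple reflection (Lemma~\ref{lm:W}). Every
root is conjugate to a simple one, and so no root is needed as a denominator.

Several ingredients come from earlier work. Proving maximality by restriction to
$e+\be_-$ is Tarasov's method for Mishchenko--Fomenko subalgebras \cite{T},
expounded by Kostant in \cite{K09}; in that setting there are no denominators.
The recursion~\eqref{eq:rec}, and Lemma~\ref{lm:basis} for regular $h$, go back
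to \cite{MF}, see \cite[Prop.~2.9, Theorem~2.11]{K09}. The conjugation in
step~2 is of the kind underlying the birational Weyl group action of Noumi and
Yamada \cite{NY}. A reduction to simple roots occurs in
\cite[Sect.~3]{PY20} for the decomposition $\te\oplus\te^\perp$, which, unlike
$\be\oplus\ut_-$, is stable under the normaliser of $\te$. The commutativity and
Vandermonde arguments in Section~\ref{sect:pencil} are standard and follow
\cite[Sect.~3]{PY}. Our contribution is to observe that the simple roots cancel
from the determinant in step~1, and to combine this with step~2.

\section{Preliminaries on the adjoint representation}\label{sect:prelim}

\noindent
Let $\Pi\subset\Delta^+$ be the simple and the positive roots determined by
$\ut$, and let $W$ be the Weyl group. Choose root vectors $e_\ap\ne0$ for
$\ap\in\Pi$ and put $e=\sum_{\ap\in\Pi}e_\ap$. Let
$\g=\bigoplus_{k\in\mathbb Z}\g(k)$ be the grading by the height of roots, so
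that $\g(0)=\te$ and $e\in\g(1)$. For $t\in\bbk^\times$, let $\rho(t)\in G$ act
on $\g(k)$ as $t^k$.

The Killing form $(\,,)$ allows us to regard $\gS(\g)$ as $\bbk[\g]$ and the
differential $\dd_xF$ as an element of $\g$. Put $\ma=\ut\oplus\ut_-$. Then
$\gS(\te)=\bbk[\te]$ consists of the functions of $h+m$ ($h\in\te$, $m\in\ma$)
that depend only on $h$. In particular, roots are elements of $\gS(\te)$. The
invariance of $H_j$ gives
\begin{equation}\label{eq:inv}
 \dd_{gx}H_j=g(\dd_xH_j)\quad(g\in G),\qquad [x,\dd_xH_j]=0 .
\end{equation}

We have $\{F,F'\}(x)=\pi(x)(\dd_xF,\dd_xF')$, where
$\pi(x)(\xi,\eta)=(x,[\xi,\eta])$. The kernel of $\pi(x)$ is the centraliser of
$x$, and $x$ is {\it regular\/} if this has the minimal dimension $l$. At a
generic point $x$, algebraically independent commuting functions have linearly
independent differentials that span a $\pi(x)$-isotropic subspace. Hence
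\begin{equation}\label{eq:bound}
 \trdeg\gC\le l+N\quad\text{for every Poisson-commutative }\gC\subset\gS(\g).
\end{equation}

We use three classical facts, the last one only for completeness.
\begin{itemize}
\item[\sf (F1)] The restrictions $H_j|_\te$ freely generate $\bbk[\te]^W$, and
their Jacobian is a nonzero scalar multiple of $\prod_{\ap\in\Delta^+}\ap$. In
particular, $\sum_j(d_j-1)=N$. See \cite[Ch.~VIII, \S8 and Ch.~V, \S5]{B}.
\item[\sf (F2)] The element $e$ is regular, and $[e,\g(k)]=\g(k+1)$ for $k\ge0$.
This holds because $e$ lies in an $\mathfrak{sl}_2$-triple whose semisimple
element acts on $\g(k)$ as $2k$, see \cite{K59}.
\item[\sf (F3)] All elements of $e+\be_-$ are regular. Two regular elements at
which each $H_j$ takes the same value are $G$-conjugate. See \cite{K63}.
\end{itemize}

\section{The splitting $\g=\be\oplus\ut_-$ and its Poisson centres}
\label{sect:pencil}

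\noindent
As $\be^\perp=\ut$ and $\ut_-^\perp=\be_-$, the components of $H_j$ are
determined by the identity
\begin{equation}\label{eq:comp}
 H_j(a+tn)=\sum_{k=0}^{d_j}t^kH_{j,k}(a+n)\qquad(a\in\be_-,\ n\in\ut,\ t\in\bbk).
\end{equation}
Applying $\rho(t)^{\pm1}$ and letting $t\to0$, we see that $H_j(n)=0$ and that
$H_j(h+y)=H_j(h)$ for $h\in\te$, $y\in\ut_-$. Thus $H_{j,d_j}=0$ and
$H_{j,0}\in\gS(\te)$. The other components are indexed by
\[
 I=\{(j,k)\mid 1\le j\le l,\ 1\le k\le d_j-1\},
\]
and $|I|=N$ by {\sf (F1)}. Let $\Phi\colon\g\to\bbk^I$ be the map with
coordinates $H_{j,k}$, and let $\gA\subset\gS(\g)$ be the subalgebra generated
by $\te$ and these $N$ functions. We shall prove the three assertions for $\gA$.
The equality $\gA=\Zbu$ will then follow from maximality and the next lemma.

\begin{lm}\label{lm:pencil}
The algebra $\Zbu$ is generated by $\gA$ and $\cz_0$. Moreover,
$\{\gA,\gA\}=0$ and $\{\gA,\cz_0\}=0$.
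\end{lm}
\begin{proof}
Let $t\in\bbk^\times$. The automorphism of $\gS(\g)$ that fixes $\be$ and
multiplies $\ut_-$ by $t$ carries $\{\,,\}_t$ to $\{\,,\}$. So $\{\,,\}_t$ has
index $l$, and $\cz_t$ is generated by the sums $\sum_kt^{-k}H_{j,k}$.

By semicontinuity of rank, the indices at $t=0,\infty$ are at least $l$. Put
$\pi_t(x)(\xi,\eta)=(x,\{\xi,\eta\}_t)$. By~\eqref{eq:pencil}, the space
$\{\g,\g\}_0\subset\ma$ is orthogonal to any $h\in\te$, and
$\{\g,\g\}_\infty\subset\be\oplus[\ut_-,\ut_-]$ is orthogonal to $e$. Therefore
$\pi_\infty(h)=\pi(h)$ and $\pi_0(e)=\pi(e)$. Taking $h$ regular, we find that
both indices equal $l$. Hence $\Zbu$ is generated by all the $\cz_t$.

Clearly $\te\subset\cz_\infty$, so $\ker\pi_\infty(x)=\te$ for generic $x$. The
differential of any $F\in\cz_\infty$ thus takes values in $\te$, and
$\cz_\infty=\gS(\te)$. By the Vandermonde determinant, the $\cz_t$ with $t\ne0$
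generate $\gA$.

Finally, if $s\ne t$, then $\{\,,\}$ is a linear combination of $\{\,,\}_s$ and
$\{\,,\}_t$, whence $\{\cz_s,\cz_t\}=0$. This gives $\{\gA,\cz_0\}=0$. Comparing
coefficients of the powers of $s$ and $t$, we also see that the $H_{j,k}$
commute with one another and with $\te$.
\end{proof}

\section{The Poisson-commutative subalgebra $\gA$ on $e+\be_-$}
\label{sect:slice}

\noindent
Set
\[
 D=\prod_{\ap\in\Delta^+\setminus\Pi}\ap,\qquad
 \te^\circ=\{h\in\te\mid D(h)\ne0\},\qquad X=e+\te^\circ+\ut_- .
\]
For $h\in\te$, expand
\[
 \dd_{h+te}H_j=\sum_{k\ge0}t^kv_{j,k}(h).
\]
The vectors $v_{j,k}(h)$ depend polynomially on $h$ and vanish for $k\ge d_j$.
Since $h+te=\rho(t)(h+e)$ for $t\neq 0$, the left-hand side equals
$\rho(t)(\dd_{h+e}H_j)$ by~\eqref{eq:inv}. Hence $v_{j,k}(h)\in\g(k)$.

\begin{lm}\label{lm:basis}
If $h\in\te^\circ$ and $k\ge1$, then the vectors $v_{j,k}(h)$ with $d_j>k$ form
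a basis of\/ $\g(k)$.
\end{lm}
\begin{proof}
For every $h\in\te$, the relation $[h+te,\dd_{h+te}H_j]=0$ yields
\begin{equation}\label{eq:rec}
 [h,v_{j,k+1}(h)]=[v_{j,k}(h),e]\qquad(k\ge0).
\end{equation}
Write $v_{j,1}(h)=\sum_{\ap\in\Pi}c_{j,\ap}(h)e_\ap$. As
$v_{j,0}(h)=\dd_hH_j\in\te$, the case $k=0$ reads
$\ap(h)c_{j,\ap}(h)=\ap(\dd_hH_j)$. Consequently,
\[
 \det\bigl(c_{j,\ap}(h)\bigr)\cdot\prod_{\ap\in\Pi}\ap(h)
 =\det\bigl(\ap(\dd_hH_j)\bigr).
\]
The right-hand side is the Jacobian of $H_1|_\te,\dots,H_l|_\te$ in suitable
linear coordinates. By {\sf (F1)}, the polynomial $\det(c_{j,\ap})$ is a nonzero
scalar multiple of $D$.

Now let $h\in\te^\circ$. We have just shown that the $v_{j,1}(h)$ span $\g(1)$.
Suppose that the $v_{j,k}(h)$ span $\g(k)$. By~\eqref{eq:rec} and {\sf (F2)},
$\ad h$ maps the span of the $v_{j,k+1}(h)$ onto $\g(k+1)$. For dimension
reasons, this span is all of $\g(k+1)$. By induction, the $N$ vectors
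$v_{j,k}(h)$ with $(j,k)\in I$ span the $N$-dimensional space $\ut$, so they are
also linearly independent.
\end{proof}

\begin{prop}\label{prop:slice}
The map
\[
 X\to\te^\circ\times\bbk^I,\qquad e+h+y\mapsto\bigl(h,\Phi(e+h+y)\bigr),
\]
is an isomorphism of varieties.
\end{prop}
\begin{proof}
Write $y=y_1+y_2+\cdots$ with $y_k\in\g(-k)$. Applying $\rho(t)^{-1}$, we get
\[
 H_j(te+h+y)=H_j(e+h+ty_1+t^2y_2+\cdots).
\]
Expand the left-hand side by~\eqref{eq:comp} and the right-hand side by Taylor's
formula at $e+h$. For $k\ge1$, the coefficients of $t^k$ give
\begin{equation}\label{eq:triang}
 H_{j,k}(e+h+y)=\bigl(v_{j,k}(h),y_k\bigr)+Q_{j,k}(h,y_1,\dots,y_{k-1})
\end{equation}
with certain polynomials $Q_{j,k}$. Fix $k$ and view the
equations~\eqref{eq:triang} with $d_j>k$ as a linear system for $y_k$. The
spaces $\g(k)$ and $\g(-k)$ are dual, so by Lemma~\ref{lm:basis} this system is
square and its determinant has no zeros on $\te^\circ$. Cramer's rule now
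expresses $y_1,y_2,\dots$ in turn as regular functions of $h\in\te^\circ$ and
of arbitrarily prescribed values of the $H_{j,k}$. This is the inverse morphism.
\end{proof}

\begin{thm}\label{thm:poly}
The algebra $\gA$ is freely generated by a basis of\/ $\te$ and the $H_{j,k}$
with $(j,k)\in I$. It is complete on every regular orbit.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:slice}, these $l+N$ generators have linearly
independent differentials at each point of $X$. In particular, they are
algebraically independent.

Let $\co$ be a regular orbit and fix $h\in\te^\circ$. For $x\in e+h+\ut_-$, we
have
\[
 H_j(x)=H_j(h)+H_{j,1}(x)+\dots+H_{j,d_j-1}(x).
\]
By Proposition~\ref{prop:slice}, the values $H_{j,k}(x)$ can be chosen at will.
Since $d_j\ge2$, we can arrange that $H_j(x)=H_j(\co)$ for all $j$, and then
$x\in\co$ by {\sf (F3)}. The space $T_x\co$ has codimension $l$ in $\g$, so the
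restrictions to it of our $l+N$ independent differentials span a space of
dimension at least $N$. Thus $\trdeg(\gA|_\co)\ge N=\frac12\dim\co$. The
opposite inequality holds because $\co$ is symplectic and $\{\gA,\gA\}=0$.
\end{proof}

\begin{ex}
Let $\g=\mathfrak{sl}_3$, $H_1=\frac12\operatorname{tr}x^2$, and
$H_2=\frac13\operatorname{tr}x^3$. At the point
\[
 x=\begin{pmatrix}h_1&1&0\\p&h_2&1\\r&q&h_3\end{pmatrix},
\]
we have $H_{1,1}=p+q$, $H_{2,1}=-h_3p-h_1q$, and $H_{2,2}=r$. These determine
$p,q,r$ exactly when $D=h_1-h_3$ is nonzero. So the denominator in
Proposition~\ref{prop:slice} cannot be omitted.
\end{ex}

\section{The maximality of $\gA$ and the equality $\gA=\Zbu$}\label{sect:max}

\noindent
Call $h\in\te$ {\it good\/} if $\Phi(h+\ma)$ is dense in $\bbk^I$. All elements
of $\te^\circ$ are good by Proposition~\ref{prop:slice}.

\begin{lm}\label{lm:W}
The set of good elements is $W$-stable.
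\end{lm}
\begin{proof}
Let $h$ be good and $\ap\in\Pi$. It suffices to show that $s_\ap h$ is good.
Include $e_\ap$ in an $\mathfrak{sl}_2$-triple $\{e_\ap,h_\ap,f_\ap\}$ with
$f_\ap\in\g_{-\ap}$, and let $\mathfrak n$ be the sum of the root spaces
$\g_{-\beta}$ with $\beta\in\Delta^+\setminus\{\ap\}$. Because $\ap$ is simple,
$\ad e_\ap$ preserves $\mathfrak n$ as well as $\ut$.

The points
\[
 x=a+n,\qquad a\in h+cf_\ap+\mathfrak n,\quad c\in\bbk^\times,\quad n\in\ut,
\]
are dense in $h+\ma$, so their images under $\Phi$ are dense in $\bbk^I$. Given
such a point, put $z=-\ap(h)/c$ and $g=\exp(z\ad e_\ap)$. Then
\[
 g(h+cf_\ap)=h+czh_\ap+cf_\ap-z\bigl(\ap(h)+cz\bigr)e_\ap=s_\ap h+cf_\ap .
\]
Hence $ga\in s_\ap h+\ut_-$ and $gn\in\ut$. Since $H_j(ga+t\,gn)=H_j(a+tn)$ for
all $t$, formula~\eqref{eq:comp} shows that
$\Phi(x)=\Phi(gx)\in\Phi(s_\ap h+\ma)$. Thus $s_\ap h$ is good.
\end{proof}

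\begin{lm}\label{lm:div}
If $\ap$ is a root, $F\in\gS(\g)$, and $\ap F\in\gA$, then $F\in\gA$.
\end{lm}
\begin{proof}
Good elements are dense in the hyperplane $\ker\ap\subset\te$. For simple $\ap$,
this holds because $\ap$ does not divide $D$. The general case follows from
Lemma~\ref{lm:W}, as every root is $W$-conjugate to a simple one.

By assumption, there is a polynomial $P$ on $\te\times\bbk^I$ such that
\[
 \ap(h)F(h+m)=P\bigl(h,\Phi(h+m)\bigr)\qquad(h\in\te,\ m\in\ma).
\]
If $h\in\ker\ap$ is good, then $P(h,\cdot)$ vanishes on a dense subset of
$\bbk^I$, hence identically. So $P$ vanishes on $\ker\ap\times\bbk^I$ and is
divisible by $\ap$. Cancelling $\ap$, we obtain $F\in\gA$.
\end{proof}

\begin{thm}\label{thm:max}
The Poisson-commutative subalgebra $\gA\subset\gS(\g)$ is maximal, and it
coincides with $\Zbu$.
\end{thm}
\begin{proof}
Let $F\in\gS(\g)$ satisfy $\{F,\gA\}=0$. We show that $F\in\gA$.

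By Proposition~\ref{prop:slice}, restriction to $X$ is an isomorphism
$\gA[D^{-1}]\to\bbk[X]$. Hence there are $p\ge0$ and $F'\in\gA$ such that
$R=D^pF-F'$ vanishes on $X$. The algebra $\gA[F]$ is Poisson-commutative, so
$R$ is algebraic over $\gA$ by~\eqref{eq:bound} and Theorem~\ref{thm:poly}.
Suppose that $R\ne0$. Then a nontrivial relation
\[
 a_rR^r+\dots+a_1R+a_0=0\qquad(a_i\in\gA)
\]
of least degree has $a_0\ne0$. But it gives $a_0|_X=0$, contrary to the
injectivity of restriction on $\gA$. Therefore $D^pF=F'\in\gA$. As $D^p$ is a
product of roots, repeated use of Lemma~\ref{lm:div} gives $F\in\gA$. This
proves maximality.

By Lemma~\ref{lm:pencil}, the argument applies to every $F\in\cz_0$. Thus
$\cz_0\subset\gA$, and the same lemma gives $\Zbu=\gA$.
\end{proof}

\noindent
Theorems~\ref{thm:poly} and~\ref{thm:max} together prove the Main Theorem.

\begin{rmk}
The result extends to a reductive Lie algebra $\mathfrak z\oplus\g$ with centre
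$\mathfrak z$. All brackets of the family are then $\gS(\mathfrak z)$-linear, so
the algebra in question is $\gS(\mathfrak z)\otimes\Zbu$. It is polynomial,
equals its own Poisson centraliser, and has the same restrictions to orbits as
$\Zbu$.
\end{rmk}

\end{document}
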